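\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\renewcommand{\SS}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Soft capacities and the low-lying spectrum\\ of arbitrary Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Gaudilli\`ere and Milanesi computed the relaxation time and the mean transition time of a reversible metastable chain with two overlapping wells from a soft capacity. We prove a non-asymptotic form of their theorem for every irreducible finite Markov chain and every covering by two sets. It needs neither reversibility nor a sector condition, and its error term has the optimal order. For $m$ wells, soft capacities give all the small eigenvalues, possibly complex and on different scales, with a small relative error. The only local input is the time needed by temporal means to converge in each well. We show that, for the best choice of wells, this time is comparable to the inverse of the $m$-th non-zero singular value of the generator.
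\end{abstract}

\section{Model and main results}

This paper concerns the computation of metastable time scales by means of the soft capacities of Bianchi and Gaudilli\`ere~\cite{BG}. Our starting point is Theorem~1 of Bianchi, Gaudilli\`ere and Milanesi~\cite{BGM}. For a reversible chain whose configuration space is covered by two sets $\RR$ and $\SS$, it states that
\begin{equation}\label{bgm}
\frac1\gamma\sim\frac{\mu(\RR)\mu(\SS)}{C_\kappa^\lambda(\RR,\SS)}
\qquad\text{and}\qquad
\E_{\mu_\RR}[T_{\lambda_\SS}]\sim\frac{\mu(\RR)}{C_\kappa^\lambda(\RR,\SS)} .
\end{equation}
The notation is recalled below. The hypotheses require the exit rates from $\RR\setminus\SS$ and $\SS\setminus\RR$ to be much smaller than the spectral gaps of the restricted dynamics, and the killing rates $\kappa$ and $\lambda$ to lie in between.

A simple model shows what changes without reversibility. On $\mathbb Z_n\times\{0,1\}$, let the first coordinate increase by one at rate $n$ and let the second one flip at rate $a$, with $1/n\ll a\ll1$. Minus the generator is a normal operator, with eigenvalues $z_k$ and $z_k+2a$, where $z_k=n(1-e^{2\pi\mathrm ik/n})$.
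\begin{itemize}
\item The two layers are metastable. Since $|z_k|\ge4$ for $k\ne0$, the non-zero eigenvalue of smallest modulus is $2a$.
\item Inside a layer, temporal means converge in a time of order $1$, long before the transition.
\item The Poincar\'e constant of a layer is $\re z_1\sim2\pi^2/n\ll a$. Local Poincar\'e inequalities do not detect this separation of time scales.
\end{itemize}
Temporal means are the basis of the pathwise approach to metastability~\cite{CGOV}. This suggests three questions.
\begin{itemize}
\item[i.] Is their fast local convergence enough for~\eqref{bgm}, and for which $\kappa$ and $\lambda$?
\item[ii.] With more than two wells, do soft capacities give all the small eigenvalues?
\item[iii.] Which chains admit wells with this property?
\end{itemize}
Section~\ref{results} answers these questions and Section~\ref{literature} discusses earlier work. Section~\ref{basic} contains the common tools. The three theorems are proved in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}.

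\subsection{Local and global time scales}\label{results}

Let $X$ be an irreducible continuous time Markov chain on a finite set $\XX$ with at least two points. Its rates are $w(x,y)$, its invariant probability is $\mu$, and its generator is $-A$:
$$
Af(x)=\sum_{y}w(x,y)[f(x)-f(y)].
$$
We list the eigenvalues $0=\gamma_0,\gamma_1,\gamma_2,\dots$ of $A$ by non-decreasing modulus, with algebraic multiplicities, and we set $\gamma=|\gamma_1|$. By convention $|\gamma_k|=\infty$ for $k\ge|\XX|$. The singular values of $A$ in $\ell^2(\mu)$ are $0=s_0<s_1\le s_2\le\cdots$. If $X$ is reversible, then $s_k=\gamma_k$ and $\gamma$ is the spectral gap.

Let $G$ be the inverse of $A$ on mean zero functions, extended by $G1=0$. For a non-empty $\RR\subset\XX$, put $\mu_\RR=\mu(\cdot\,|\,\RR)$ and $P_\RR f=(f-\mu_\RR(f))\one_\RR$. The \emph{local averaging time} of $\RR$ is the operator norm
$$
\tau_\RR=\|P_\RR GP_\RR\|_{\ell^2(\mu)\to\ell^2(\mu)} .
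$$
If $g=P_\RR g$, then $Gg$ is harmonic outside $\RR$, so its restriction to $\RR$ solves the Poisson equation of the trace of $X$ on $\RR$. Thus $1/\tau_\RR$ is the smallest non-zero singular value of the generator of this trace, and $\tau_\RR$ is the time scale on which its temporal means converge~\cite{Cha,EL}. A singleton has $\tau_\RR=0$.

Let $\XX=\RR\cup\SS$, where the two sets are non-empty and may overlap. Attach to $\RR$ a Poisson clock that rings at rate $\kappa$ while $X\in\RR$, and to $\SS$ an independent one that rings at rate $\lambda$ while $X\in\SS$. Their first ringing times are $T_{\kappa_\RR}$ and $T_{\lambda_\SS}$. The soft capacity is
$$
C_\kappa^\lambda(\RR,\SS)=\kappa\,\mu(\RR)\,\P_{\mu_\RR}\bigl(T_{\lambda_\SS}<T_{\kappa_\RR}\bigr).
$$
By~\eqref{energy} below, this agrees with the definition in~\cite{BGM}. Along a sequence of chains, $a\ll b$ means $a/b\to0$ and $a\sim b$ means $a/b\to1$.

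\begin{thm}\label{two}
There is a universal constant $K$ with the following property. For every chain $X$, every covering $\XX=\RR\cup\SS$ and all $\kappa,\lambda>0$ such that $\epsilon=\kappa\tau_\RR\vee\lambda\tau_\SS\le1$, we have, with $\tau=\tau_\RR\vee\tau_\SS$,
\begin{align}
\left|\frac{\mu(\RR)\mu(\SS)}{C_\kappa^\lambda(\RR,\SS)}-\frac{\mu(\SS)}\kappa-\frac{\mu(\RR)}\lambda-\frac1\gamma\right|&\le K\Bigl(\frac\epsilon\gamma+\tau\Bigr),\label{cap}\\
\left|\mu(\SS)\,\E_{\mu_\RR}[T_{\lambda_\SS}]-\frac1\lambda-\frac1\gamma\right|&\le K\Bigl(\frac\epsilon\gamma+\tau\Bigr),\label{mean}\\
0\le\frac1{s_1}-\frac1\gamma&\le K\tau.\label{sing}
\end{align}
If $\gamma\tau\le1/K$, then $\gamma$ is a simple eigenvalue of $A$. If $\gamma\tau\ll1$ and $\epsilon\ll1$, then the two equivalences in~\eqref{bgm} hold together if and only if $\gamma\mu(\SS)\ll\kappa$ and $\gamma\ll\lambda$.
\end{thm}

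\noindent{\bf Comments:}
\begin{itemize}
\item[i.] This contains Theorem~1 of~\cite{BGM}. There $X$ is reversible, $\mu(\SS)\ge1/2$, and
$$
\phi^*\ll\kappa\ll\gamma_\RR,\qquad \phi^*\ll\lambda\ll\gamma_\SS .
$$
Here $\gamma_\RR$ and $\gamma_\SS$ are the spectral gaps of the restricted dynamics, and $\phi^*$ is the minimum of $\la f,Af\ra/\|f\|^2$ over functions vanishing on $\SS$. Such functions have variance at least $\mu(\SS)\|f\|^2$, so $\gamma\le2\phi^*$. Also $\tau_\RR\le1/\gamma_\RR$ and $\tau_\SS\le1/\gamma_\SS$ by Lemma~\ref{restricted}. The theorem also applies to the rotating layers, for which $\tau\le1/4$ and $\gamma=2a$.

\item[ii.] There is no lower restriction on $\kappa$ and $\lambda$ in~\eqref{cap}. Taking them of order $\gamma$ gives $\gamma$ with relative error $O(\gamma\tau)$. The explicit bounds of~\cite{BGM} involve the square root of the ratio of time scales.

\item[iii.] The error term has the optimal order. Take $\XX=\{1,2,3\}$, $w(1,2)=w(3,2)=1$, $w(2,1)=w(2,3)=n\ge1$, $\RR=\{1,2\}$ and $\SS=\{3\}$. Then $\gamma=1$, $\tau_\RR=1/(n+1)$ and $\tau_\SS=0$. The series and parallel rules for the network of~\cite{BGM} give
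$$
\frac1{C_\kappa^\lambda(\RR,\SS)}=(2n+1)\Bigl(\frac{1+\kappa}{\kappa(n+1+\kappa)}+\frac1n+\frac1{\lambda n}\Bigr).
$$
The left-hand side of~\eqref{cap} therefore equals $\frac n{2n+1}\cdot\frac{\epsilon+\tau}{1+\epsilon}\ge\frac16(\epsilon/\gamma+\tau)$. In particular, the condition $\epsilon\ll1$ cannot be relaxed to $\epsilon\le1$ in the last statement of the theorem.

\item[iv.] By~\eqref{sing}, when $\gamma\tau\ll1$ the time $1/\gamma$ is equivalent to the global averaging time $\tau_\XX=1/s_1$. The rotating layers show that $\gamma$ need not be the smallest real part of a non-zero eigenvalue. It is the smallest one when the local Poincar\'e constants are much larger than $\gamma$ (Lemma~\ref{restricted}).

\item[v.] The soft capacity is an ordinary capacity for the enlarged chain of~\cite{BG}. Without reversibility, it can thus still be bounded from both sides by the variational principles of~\cite{GL,Slo}.
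\end{itemize}

Consider now a covering by non-empty sets $\RR_1,\dots,\RR_m$, with $2\le m\le|\XX|$. Clock $i$ rings at rate $\kappa_i>0$ while $X\in\RR_i$. Let $V_j(x)$ be the probability that, starting from $x$, clock $j$ rings first. Set
$$
c_{ij}=\kappa_i\,\mu(\RR_i)\,\mu_{\RR_i}(V_j),\qquad C_i=\sum_{j\ne i}c_{ij},\qquad q_i=\frac{C_i}{\mu(\RR_i)} .
$$
The \emph{reduced chain} on $\{1,\dots,m\}$ jumps from $i$ to $j\neq i$ at rate $c_{ij}/\mu(\RR_i)$. Let $\hat\gamma_1,\dots,\hat\gamma_{m-1}$ be the non-zero eigenvalues of minus its generator, listed by non-decreasing modulus. Let $T_i$ be the first ringing time of a clock other than $i$, and $J_i$ the label of that clock. We write $\tau_i=\tau_{\RR_i}$, $\tau=\max_i\tau_i$ and
$$
\eta=\max_i\kappa_i\tau_i+\frac{|\gamma_{m-1}|\wedge|\hat\gamma_{m-1}|}{\min_i\kappa_i} .
$$

\begin{thm}\label{many}
There is a constant $K$, depending only on $m$, such that the following holds whenever $\eta\le1/K$.
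\begin{itemize}
\item[i.] We have $|\gamma_m|\ge1/(K\tau)$ and, after a permutation of the $\hat\gamma_k$,
$$
|\gamma_k/\hat\gamma_k-1|\le K\eta^{1/(m-1)},\qquad1\le k\le m-1 .
$$
\item[ii.] If $X$ is reversible, then $|\gamma_k/\hat\gamma_k-1|\le K\eta$ for $1\le k\le m-1$.
\item[iii.] For all $i\ne j$ and $\sigma\in[0,1]$,
$$
\bigl|q_i\,\E_{\mu_{\RR_i}}[T_i]-1\bigr|\le K\eta,\qquad
\Bigl|\E_{\mu_{\RR_i}}\bigl[e^{-\sigma q_iT_i}\one_{\{J_i=j\}}\bigr]-\frac{c_{ij}}{C_i}\,\frac1{1+\sigma}\Bigr|\le K\eta .
$$
\end{itemize}
\end{thm}

\noindent{\bf Comments:}
\begin{itemize}
\item[i.] Nothing is assumed on the ratios of the masses $\mu(\RR_i)$ or of the small eigenvalues. These eigenvalues may be complex, multiple, or of different orders of magnitude. It suffices to know that one of $|\gamma_{m-1}|$ and $|\hat\gamma_{m-1}|$ is small.
\item[ii.] The exponent $1/(m-1)$ is optimal (Section~\ref{jordan}). It comes from clusters of eigenvalues. Indeed~\eqref{final} gives $\prod_j\frac{|\gamma_k-\hat\gamma_j|}{|\gamma_k|+|\hat\gamma_j|}\le K\eta$, so the error is of order $\eta$ for an eigenvalue that is separated from the others in relative distance.
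\item[iii.] If $\eta\ll1$, then $q_iT_i$ is asymptotically exponential with mean one and asymptotically independent of $J_i$. For $m=2$ this is the exponential law of $T_{\lambda_\SS}$.
\end{itemize}

The last result tells how small $\tau$ can be made by choosing the sets.

\begin{thm}\label{intrinsic}
There is a constant $K$, depending only on $m$, such that for every chain with $|\XX|>m$:
\begin{itemize}
\item[i.] every covering by $m$ non-empty sets has $\tau\ge1/(Ks_m)$;
\item[ii.] some partition into $m$ non-empty sets has $\tau\le K/s_m$.
\end{itemize}
\end{thm}

\noindent{\bf Comments:}
\begin{itemize}
\item[i.] Sets and rates with $\eta\ll1$ exist if and only if $|\gamma_{m-1}|\ll s_m$. For sufficiency, take the partition above and $\kappa_i=\sqrt{|\gamma_{m-1}|s_m}$. For necessity, Theorem~\ref{many} gives $|\gamma_{m-1}|\tau=O(\eta^2)$.
\item[ii.] For reversible chains the condition reads $\gamma_{m-1}\ll\gamma_m$. Thus, whenever a fixed number of eigenvalues are much smaller than all the others, soft capacities compute them.
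\end{itemize}

\subsection{The reversibility issue}\label{literature}

Davies~\cite{Dav} constructed metastable sets from a gap in the spectrum of a symmetric semigroup. Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK} obtained sharp asymptotics of the small eigenvalues of reversible chains from capacities between metastable points, under non-degeneracy conditions. Eckhoff~\cite{Eck} considered the irreversible analogue. Schlichting and Slowik~\cite{SS} estimated Poincar\'e and logarithmic Sobolev constants of reversible chains with metastable sets.

The closest results to Theorem~\ref{two} are those of~\cite{BG}, \cite{BGM} and Beltr\'an and Landim~\cite{BL15}, all for reversible chains. For disjoint wells, \cite{BL15} gives the first formula in~\eqref{bgm} when the global gap is much smaller than the restricted gaps. For disjoint wells and equal rates, our reduced chain is the one of~\cite{BL15}, where it describes the finite-dimensional distributions of the label process on one time scale.

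Without reversibility, Beltr\'an and Landim~\cite{BL12} proved convergence of the label process for chains that visit points. Landim, Marcondes and Seo~\cite{LMS} characterized this convergence by a resolvent condition. These results concern one time scale at a time, and are not estimates of eigenvalues. Le Peutrec and Michel~\cite{LPM} computed the small eigenvalues of non-reversible diffusions in a Morse potential at low temperature.

The singular value gap is due to Chatterjee~\cite{Cha}; see Eberle and L\"orler~\cite{EL} and Xu~\cite{Xu} for continuous time. Our main tool, Proposition~\ref{key}, turns singular value gaps of traces into a substitute for local Poincar\'e inequalities. Its proof borrows the step function device of the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT}. The splitting argument for Theorem~\ref{intrinsic} is related to the partitions into expanders of Oveis Gharan and Trevisan~\cite{OT}, which control inner conductances. Schur complements are a standard way to isolate small eigenvalues.

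The improvements on~\cite{BGM} are the following:
\begin{itemize}
\item reversibility is removed, and no sector condition replaces it;
\item restricted spectral gaps are replaced by averaging times, and exit rates are no longer used;
\item the admissible rates and the order of the error are sharp;
\item all the small eigenvalues are obtained, for any fixed number of wells;
\item the remaining hypothesis is characterized in terms of the generator alone.
\end{itemize}
We do not optimize the constants, and we do not treat worst-case starting points.

\section{Basic definitions and properties}\label{basic}

We write $a\lesssim b$ or $a=O(b)$ when $|a|\le Kb$ for a constant $K$ depending only on $m$. ``Small'' means smaller than a positive constant depending only on $m$. Functions are complex valued, $\la f,g\ra=\mu(\bar fg)$, and
$$
\DD(f)=\re\la f,Af\ra=\frac12\sum_{x,y}\mu(x)w(x,y)|f(x)-f(y)|^2 .
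$$
We denote by $\ell^2_0(\RR)$ the range of $P_\RR$, and put $\ell_0^2=\ell^2_0(\XX)$ and $u_\RR=\one_\RR/\mu(\RR)$. An operator $M$ is \emph{accretive} if $\re\la h,Mh\ra\ge0$ for all $h$. This holds for $G$, since $\re\la h,Gh\ra=\DD(Gh)$.

A covering $\RR_1,\dots,\RR_m$ is fixed, and $P_i=P_{\RR_i}$. The sets $\BB_i=\RR_i\setminus\bigcup_{j<i}\RR_j$, some of which may be empty, partition $\XX$. The time-reversed chain has generator $-A^*$, and it has the same $\DD$ and the same $\tau_i$.

\subsection{The sampled chain}\label{sampled}

Fix $t_1,\dots,t_m>0$ and let clock $i$ ring at rate $1/t_i$ in $\RR_i$. Recording the position and the label at each ring gives a discrete time chain on
$$
\bar\XX=\bigcup_i\bar\RR_i,\qquad\bar\RR_i=\RR_i\times\{i\}.
$$
For a function $F$ on $\bar\XX$, let $F_i=F(\cdot,i)$, extended by zero outside $\RR_i$. The transition kernel $N$ has positive entries and is given by
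$$
NF(x,i)=f(x),\qquad f=\Bigl(A+\sum_jt_j^{-1}\one_{\RR_j}\Bigr)^{-1}\sum_jt_j^{-1}F_j .
$$
With $h_i=t_i^{-1}(F_i-f)\one_{\RR_i}$ this reads $Af=\sum_ih_i$. Since $\mu(Af)=0$, the measure $\pi(x,i)=\mu(x)/t_i$ is invariant for $N$. Put $a(\xi,\xi')=\pi(\xi)N(\xi,\xi')$. The Dirichlet form
$$
\EE(F)=\re\la F,(1-N)F\ra_\pi=\frac12\sum_{\xi,\xi'}a(\xi,\xi')|F(\xi)-F(\xi')|^2
$$
satisfies
\begin{equation}\label{energy}
\EE(F)=\re\sum_i\la F_i,h_i\ra=\DD(f)+\sum_it_i\|h_i\|^2 .
\end{equation}
Conversely, any $f$ with a decomposition $Af=\sum_ih_i$, where $h_i$ is supported in $\RR_i$, arises in this way from $F_i=(f+t_ih_i)\one_{\RR_i}$.

For $E\subset\bar\XX$, let $\Phi(E)=\EE(\one_E)$. By invariance of $\pi$, this is both the flux out of $E$ and the flux into $E$. We have $\Phi(E^c)=\Phi(E)$ and $\Phi(E\cap E')\le\Phi(E)+\Phi(E')$. We call $Y\subset\bar\XX$ \emph{$\alpha$-linked} if
$$
\Phi(E)\ge\alpha\bigl(\pi(Y\cap E)\wedge\pi(Y\setminus E)\bigr)\qquad\text{for all }E\subset\bar\XX .
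$$

\begin{lmm}\label{linked}
If $t_i\ge\tau_i$, then $\bar\RR_i$ is $\frac14$-linked.
\end{lmm}

\noindent{\it Proof:} Let $F(\xi)$ be the probability that the sampled chain started from $\xi$ is in $E$ at its first visit to $\bar\RR_i$, time $0$ included. Then $0\le F\le1$, $F=\one_E$ on $\bar\RR_i$, and $(1-N)F=0$ elsewhere. Hence
$$
\EE(F)=\la\one_E,(1-N)F\ra_\pi=\sum_{\xi,\xi'}a(\xi,\xi')\bigl(\one_E(\xi')-\one_E(\xi)\bigr)F(\xi')\le\Phi(E).
$$
Moreover $h_j=0$ for $j\ne i$. So $h_i=Af$ belongs to $\ell^2_0(\RR_i)$, and $\|P_if\|\le t_i\|h_i\|$. As $P_iF_i=P_if+t_ih_i$,
$$
\|P_iF_i\|^2=\|P_if\|^2+2t_i\DD(f)+t_i^2\|h_i\|^2\le2t_i\EE(F).
$$
Finally, $t_i^{-1}\|P_iF_i\|^2=\pi(\bar\RR_i\cap E)\,\pi(\bar\RR_i\setminus E)/\pi(\bar\RR_i)$, which is at least half of $\pi(\bar\RR_i\cap E)\wedge\pi(\bar\RR_i\setminus E)$. \qed

\begin{lmm}\label{cheeger}
Suppose that the state space of a sampled chain is partitioned into $\alpha$-linked sets $Y_1,\dots,Y_m$, with $0<\alpha\le1$. Let $F$ be real and let $b_i$ be a $\pi$-median of $F$ on $Y_i$. Then
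$$
Z:=\sum_i\sum_{\xi\in Y_i}\pi(\xi)\bigl(F(\xi)-b_i\bigr)^2\le\frac{16m^4}{\alpha^2}\,\EE(F).
$$
\end{lmm}

\noindent{\it Proof:} Let $d(s)=\min_j|s-b_j|$ and let $I(s,s')\ge0$ be the integral of $d$ over the interval with endpoints $s$ and $s'$. Apply the definition of a linked set to $E=\{F>s\}$, multiply by $d(s)$ and integrate in $s$. Since $b_i$ is a median, we get
\begin{equation}\label{coarea}
\alpha\sum_{\xi\in Y_i}\pi(\xi)\,I\bigl(b_i,F(\xi)\bigr)\le\frac12\sum_{\xi,\xi'}a(\xi,\xi')\,I\bigl(F(\xi),F(\xi')\bigr).
\end{equation}
The points $b_j$ cut the interval between $b_i$ and $s$ into at most $m$ pieces. On a piece of length $l$ the integral of $d$ is at least $l^2/4$. Thus $I(b_i,s)\ge(s-b_i)^2/(4m)$.

Since $d$ is $1$-Lipschitz, $I(s,s')\le|s-s'|\,d(s)+(s-s')^2/2$. Also $\pi(d(F)^2)\le Z$. By the Cauchy--Schwarz inequality, the right-hand side of~\eqref{coarea} is at most $\sqrt{Z\EE(F)/2}+\EE(F)/2$. Summing over $i$ and setting $L=4m^2/\alpha$, we obtain
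$$
Z\le L\sqrt{Z\EE(F)/2}+\frac L2\EE(F)\le\frac Z2+\Bigl(\frac{L^2}4+\frac L2\Bigr)\EE(F).
$$
As $L\ge2$, this gives $Z\le L^2\EE(F)$. \qed

\subsection{A substitute for local Poincar\'e inequalities}

\begin{prp}\label{key}
Let $t_i>0$ and $t_i\ge\tau_i$ for all $i$. If $Af=\sum_ih_i$ with $h_i$ supported in $\RR_i$, then
$$
\sum_i\frac{\|P_if\|^2}{t_i}\lesssim\DD(f)+\sum_it_i\|h_i\|^2 .
$$
\end{prp}

\noindent{\it Proof:} Treating real and imaginary parts separately, we may assume that all functions are real. Put $F_i=(f+t_ih_i)\one_{\RR_i}$. Lemmas~\ref{linked} and~\ref{cheeger} give $\sum_it_i^{-1}\|P_iF_i\|^2\lesssim\EE(F)$. We conclude from $\|P_if\|\le\|P_iF_i\|+t_i\|h_i\|$ and~\eqref{energy}. \qed

\medskip
Define a Hilbert norm on $\ell^2_0$ by
$$
[h]^2=\re\la h,Gh\ra+\tau\|h\|^2 .
$$
Apply the proposition to $f=Gh$ and $h_i=h\one_{\BB_i}$, and let $t_i\downarrow\tau_i$. Doing the same for the reversed chain, we get
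\begin{equation}\label{local}
\|P_iGh\|+\|P_iG^*h\|\lesssim\sqrt{\tau_i}\,[h],\qquad h\in\ell^2_0 .
\end{equation}
In particular, for $e\in\ell^2_0(\RR_i)$ and $h\in\ell_0^2$,
\begin{equation}\label{cross}
|\la e,Gh\ra|+|\la h,Ge\ra|\lesssim\sqrt\tau\,\|e\|\,[h],\qquad[e]^2\le2\tau\|e\|^2 .
\end{equation}
The second bound is immediate from the definition of $\tau_i$.

The next lemma is only used in the comments on Theorem~\ref{two}. Let $\gamma_\RR$ be the largest constant such that $\gamma_\RR\|P_\RR f\|^2\le\frac12\sum_{x,y\in\RR}\mu(x)w(x,y)|f(x)-f(y)|^2$ for all $f$.

\begin{lmm}\label{restricted}
We have $\tau_\RR\le1/\gamma_\RR$. If $\XX=\RR\cup\SS$ and $\gamma$ is an eigenvalue of $A$, then every eigenvalue $z\notin\{0,\gamma\}$ satisfies $\re z\ge\frac12(\gamma_\RR\wedge\gamma_\SS)-\gamma$.
\end{lmm}

\noindent{\it Proof:} For $g\in\ell^2_0(\RR)$ we have $\gamma_\RR\|P_\RR Gg\|^2\le\DD(Gg)\le\|g\|\,\|P_\RR Gg\|$. This proves the first claim. For the second, take eigenfunctions for $0$, $\gamma$ and $z$. On their span, the non-negative form $\DD$ has trace $\gamma+\re z$. This span contains a unit vector $f$ with $\mu_\RR(f)=\mu_\SS(f)=0$. For such a vector, $1\le\|P_\RR f\|^2+\|P_\SS f\|^2\le2\DD(f)/(\gamma_\RR\wedge\gamma_\SS)$. \qed

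\subsection{Soft capacities}

Let $\epsilon=\max_i\kappa_i\tau_i$ and $\Lambda=\sum_i\kappa_iP_i$. The operator $A+\Lambda$ is invertible on $\ell^2_0$, since its real part is positive definite there. Its inverse $\tilde G$ is accretive. For $F,y\in\mathbb C^m$ put
$$
(\mathsf CF)_i=\sum_{j\ne i}c_{ij}(F_i-F_j),\qquad Uy=\sum_iy_i\,u_{\RR_i}.
$$

\begin{lmm}\label{series}
Let $y=\mathsf CF$. Then $\sum_iy_i=0$ and, for every $y'$ with $\sum_iy'_i=0$,
\begin{equation}\label{serieslaw}
\sum_i\bar y'_iF_i=\la Uy',\tilde GUy\ra+\sum_i\frac{\bar y'_iy_i}{\kappa_i\mu(\RR_i)} .
\end{equation}
Moreover $\sum_{j\ne i}c_{ji}=C_i$ and
\begin{equation}\label{overlap}
\mu(\RR_i\setminus\BB_i)\le\frac{2C_i}{\min_j\kappa_j} .
\end{equation}
\end{lmm}

\noindent{\it Proof:} Let $f=\sum_jF_jV_j$. Since $\sum_jV_j=1$, we have $y_i=\kappa_i\mu(\RR_i)(F_i-\mu_{\RR_i}(f))$. By the Markov property,
$$
Af=\sum_i\kappa_i(F_i-f)\one_{\RR_i}=Uy-\Lambda f .
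$$
Taking means gives $\sum_iy_i=0$. As $F$ is arbitrary, $\sum_{j\ne i}c_{ji}=C_i$. Also $f-\mu(f)=\tilde GUy$. Inserting this in $F_i=\la u_{\RR_i},f\ra+y_i/(\kappa_i\mu(\RR_i))$ proves~\eqref{serieslaw}. For~\eqref{overlap}, take means in $\one_{\RR_i\setminus\BB_i}\le(1-V_i)\one_{\RR_i}+\sum_{j\ne i}V_i\one_{\RR_j}$. \qed

\begin{lmm}\label{resample}
For all $\kappa_i\ge0$ and $h,h'\in\ell^2_0$, we have $|\la h',(G-\tilde G)h\ra|\lesssim\epsilon\,[h']\,[h]$.
\end{lmm}

\noindent{\it Proof:} The function $f=\tilde Gh$ satisfies $f=Gh-G\Lambda f$. Since $G$ is accretive, $\la\Lambda f,f\ra\le\re\la\Lambda f,Gh\ra$, so that $\|\Lambda^{1/2}f\|\le\|\Lambda^{1/2}Gh\|$. Hence
$$
|\la h',(G-\tilde G)h\ra|=|\la G^*h',\Lambda f\ra|\le\|\Lambda^{1/2}G^*h'\|\,\|\Lambda^{1/2}Gh\| .
$$
By~\eqref{local}, $\|\Lambda^{1/2}Gh\|^2=\sum_i\kappa_i\|P_iGh\|^2\lesssim\epsilon[h]^2$, and likewise for $G^*$. \qed

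\subsection{Reduction to a small determinant}

We need two perturbation lemmas. Their constants do not depend on the sizes of the eigenvalues.

\begin{lmm}\label{det}
Let $M$ be an accretive operator on a Hilbert space of dimension $n<m$, with eigenvalues $\zeta_1,\dots,\zeta_n$. For $z\in\mathbb C$ let $\|h\|_z^2=\|h\|^2+|z|\re\la h,Mh\ra$. If $|\la h',\Sigma h\ra|\le\theta\|h'\|_z\|h\|_z$ for all $h,h'$, with $\theta\le1$, then
$$
|\det(1-zM-\Sigma)-\det(1-zM)|\lesssim\theta\prod_j(1+|z\zeta_j|).
$$
\end{lmm}

\noindent{\it Proof:} Let $H=1+|z|M$, so that $\re\la v,Hv\ra=\|v\|_z^2$. Taking $v=H^{-1}h$, and then $v=H^{-1}\Sigma h$, shows that $H^{-1}$ and $H^{-1}\Sigma$ have operator norms at most $1$ and $\theta$ for $\|\cdot\|_z$. Since $|z|H^{-1}M=1-H^{-1}$, the operator $H^{-1}(1-zM)$ has norm at most $3$. By multilinearity, subtracting $H^{-1}\Sigma$ from it changes its determinant by at most $n4^{n-1}\theta$. Multiply by $|\det H|\le\prod_j(1+|z\zeta_j|)$. \qed

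\begin{lmm}\label{rouche}
Let $n<m$ and $\chi_0(z)=\prod_{j\le n}(1-z\zeta_j)$, with all $\zeta_j\ne0$. Let $\chi$ be holomorphic near the disc $|z|\le\rho$, and suppose that $|\chi(z)-\chi_0(z)|\le\theta\prod_j(1+|z\zeta_j|)$ on this disc, with $\theta>0$ small. Then there is a one-to-one pairing between some zeros of $\chi$ and some zeros of $\chi_0$, counted with multiplicity, that includes all zeros of either function in $|z|\le\rho/2$. Paired zeros have ratio $1+O(\theta^{1/(m-1)})$.
\end{lmm}

\noindent{\it Proof:} Let $\beta=(2\theta)^{1/(m-1)}\le1/3$ and $\Omega_j=\{z:|1-z\zeta_j|\le3\beta\}$. Outside the interior of $\Omega_j$ we have $1+|z\zeta_j|\le|1-z\zeta_j|/\beta$. So, at points of the disc that are interior to no $\Omega_j$, we have $\chi_0\ne0$ and $|\chi-\chi_0|\le|\chi_0|/2$. Two points in one connected component of $\bigcup_j\Omega_j$ have ratio $1+O(\beta)$. A component that meets $|z|\le\rho/2$ is therefore contained in $|z|<\rho$. By Rouch\'e's theorem, $\chi$ and $\chi_0$ have the same number of zeros in it. \qed

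\medskip
Let $W\subset\ell^2_0$ be the space of mean zero functions that are constant on each $\BB_i$, and let $n=\dim W<m$. Its orthogonal complement in $\ell^2_0$ is $W'=\bigoplus_i\ell^2_0(\BB_i)$. Write
$$
G=\begin{pmatrix}M&G_{12}\\G_{21}&G_{22}\end{pmatrix}\qquad\text{on }W\oplus W'.
$$
The projection of a function $f$ on $W'$ has squared norm at most $\sum_i\|P_if\|^2$. Also $[h]\lesssim\sqrt\tau\|h\|$ on $W'$, by~\eqref{cross}. Hence~\eqref{local} gives
\begin{equation}\label{blocks}
\|G_{21}h\|+\|G_{12}^*h\|\lesssim\sqrt\tau\,[h]\quad(h\in W),\qquad\|G_{22}\|\lesssim\tau .
\end{equation}

\begin{prp}\label{schur}
In the disc where $|z|\tau$ is small, the non-zero eigenvalues of $A$ are, with multiplicities, the zeros of a holomorphic function
$$
\chi(z)=\det\nolimits_W\bigl(1-zM-\Sigma(z)\bigr),\qquad\text{where}\quad|\la h',\Sigma(z)h\ra|\lesssim|z|^2\tau\,[h']\,[h].
$$
This function is real for real $z$. Moreover $1/|\gamma_{n+1}|\lesssim\tau$.
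\end{prp}

\noindent{\it Proof:} In this disc $\|zG_{22}\|\le1/2$. Put $\Sigma(z)=z^2G_{12}(1-zG_{22})^{-1}G_{21}$. Schur's formula gives
$$
\prod_{k\ge1}(1-z/\gamma_k)=\det(1-zG)=\det(1-zG_{22})\,\chi(z),
$$
and the bound on $\Sigma$ follows from~\eqref{blocks}.

If $\tau=0$, all the sets are singletons, so $n+1=|\XX|$ and the last claim is trivial. Otherwise, $|z|[h]^2\le\|h\|_z^2$ in the disc, so Lemma~\ref{det} applies with $\theta\lesssim|z|\tau$. By Lemma~\ref{rouche} with $\rho\tau$ a small constant, $\chi$ has at most $n$ zeros in $|z|\le\rho/2$. \qed

\section{Proof of Theorem~\ref{two}}\label{proof1}

Take $\RR_1=\SS$ and $\RR_2=\RR$, and write $C=C_\kappa^\lambda(\RR,\SS)=c_{21}=c_{12}$. Set
$$
v=\sqrt{\mu(\RR)\mu(\SS)}\,(u_\RR-u_\SS),\qquad r=\la v,Gv\ra .
$$
We have $\|v\|^2=1-\mu(\RR\cap\SS)\le1$, so $[v]^2\le r+\tau$. Apply~\eqref{serieslaw} with $y=y'=(-1,1)$, for which $F_2-F_1=1/C$. Together with Lemma~\ref{resample} this gives
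\begin{equation}\label{capr}
\frac{\mu(\RR)\mu(\SS)}C-\frac{\mu(\SS)}\kappa-\frac{\mu(\RR)}\lambda=\la v,\tilde Gv\ra=r+O\bigl(\epsilon(r+\tau)\bigr).
\end{equation}
If $\SS=\XX$, then $\tau\ge\|G\|=1/s_1\ge r\vee(1/\gamma)$ and $\E_{\mu_\RR}[T_{\lambda_\SS}]=1/\lambda$. In that case~\eqref{cap}--\eqref{sing} are immediate and $\gamma\tau\ge1$. We assume from now on that $\SS\ne\XX$.

\subsection{Spectral estimates}

The space $W$ is spanned by the unit vector
$$
h=\sqrt{\mu(\SS^c)\mu(\SS)}\,(u_{\SS^c}-u_\SS),
$$
and $M$ is the number $r'=\la h,Gh\ra>0$. We claim that
\begin{equation}\label{rprime}
r'-O(\tau)\le\frac1\gamma\le\frac1{s_1}=\|G\|\le r'+O(\tau).
\end{equation}
The middle inequality bounds the spectral radius of $G$ by its norm. By~\eqref{blocks}, for some constant $K$ the norms of the four blocks of $G$ are bounded by the entries of $bb^{\mathsf T}$, where $b=(\sqrt{r'+\tau},K\sqrt\tau)^{\mathsf T}$. Hence $\|G\|\le r'+(1+K^2)\tau$.

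The first inequality is trivial unless $\tau/r'$ is small. In that case Proposition~\ref{schur} gives a constant $K_1$ such that
$$
|\chi(z)-1+zr'|\le K_1\tau/r',\qquad0\le z\le2/r'.
$$
Thus $\chi(0)=1$, while $\chi(z_0)\le0$ at $z_0=(1+2K_1\tau/r')/r'$. So $A$ has an eigenvalue in $(0,z_0]$, and $1/\gamma\ge r'-2K_1\tau$. This proves~\eqref{rprime}, and therefore~\eqref{sing}.

If $\gamma\tau$ is small, then $|\gamma_2|>\gamma$ by Proposition~\ref{schur}. So $\gamma_1$ is simple. It is real because the spectrum is invariant under conjugation, and hence $\gamma_1=\gamma$.

\subsection{Capacity and transition time estimates}

Let $\omega=\mu_\RR(\SS)$. We first show that the overlap is harmless:
\begin{equation}\label{omega}
\omega\,(r+\tau)\lesssim\tau .
\end{equation}
Let $f=Gv$, so that $r=\sqrt{\mu(\RR)\mu(\SS)}\,(\mu_\RR(f)-\mu_\SS(f))$. On $\RR\cap\SS$ we have $\mu_\RR(f)-\mu_\SS(f)=P_\SS f-P_\RR f$. By~\eqref{local},
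$$
\omega r^2\le\mu(\RR\cap\SS)\,|\mu_\RR(f)-\mu_\SS(f)|^2\lesssim\tau(r+\tau).
$$
This gives~\eqref{omega} when $r\ge\tau$, and~\eqref{omega} is trivial otherwise.

Since $\mu(\SS^c)=(1-\omega)\mu(\RR)$, we can write
$$
h=\sqrt{1-\omega}\,v+e,\qquad e=\sqrt{\mu(\SS^c)\mu(\SS)}\,(u_{\SS^c}-u_\RR)\in\ell^2_0(\RR),\qquad\|e\|^2=\mu(\SS)\,\omega .
$$
By~\eqref{cross} and~\eqref{omega}, the numbers $\la v,Ge\ra$, $\la e,Gv\ra$, $\la e,Ge\ra$ and $\omega r$ are all $O(\tau)$. With~\eqref{rprime} it follows that
\begin{equation}\label{allsame}
r,\quad r'\quad\text{and}\quad\sqrt{1-\omega}\,\la v,Gh\ra\quad\text{are all equal to}\quad1/\gamma+O(\tau).
\end{equation}
Together with~\eqref{capr} and $\epsilon\le1$, this proves~\eqref{cap}.

The function $g(x)=\E_x[T_{\lambda_\SS}]$ solves $(A+\lambda\one_\SS)g=1$. Taking means gives $\lambda\mu(\SS)\mu_\SS(g)=1$. Therefore
$$
(A+\lambda P_\SS)g=1-u_\SS=\sqrt{\mu(\SS^c)/\mu(\SS)}\;h .
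$$
Let $\tilde G_0$ be the operator $\tilde G$ for $\kappa=0$. Since $\mu_\RR(g)-\mu_\SS(g)=\la u_\RR-u_\SS,g\ra$, we get
$$
\mu(\SS)\,\E_{\mu_\RR}[T_{\lambda_\SS}]-\frac1\lambda=\sqrt{1-\omega}\,\la v,\tilde G_0h\ra .
$$
Lemma~\ref{resample} and~\eqref{allsame} now give~\eqref{mean}.

Finally, if $\gamma\tau\ll1$ and $\epsilon\ll1$, then~\eqref{cap} and~\eqref{mean} read
$$
\frac{\gamma\mu(\RR)\mu(\SS)}C=1+\frac{\gamma\mu(\SS)}\kappa+\frac{\gamma\mu(\RR)}\lambda+o(1),\qquad
\gamma\mu(\SS)\,\E_{\mu_\RR}[T_{\lambda_\SS}]=1+\frac\gamma\lambda+o(1).
$$
The equivalences~\eqref{bgm} say that both left-hand sides tend to $1$. This happens exactly when $\gamma\mu(\SS)\ll\kappa$ and $\gamma\ll\lambda$. \qed

\section{Proof of Theorem~\ref{many}}\label{proof2}

In this section $\kappa=\min_i\kappa_i$ and $p_i=\mu(\BB_i)$. We assume that $\eta$ is small, and note that $\kappa\tau\le\epsilon\le\eta$.

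\subsection{Eigenvalue estimates}

Proposition~\ref{schur} gives $1/|\gamma_m|\le1/|\gamma_{n+1}|\lesssim\tau$, which is the first claim of~i. We prove the rest of~i and~ii in five steps.

\medskip\noindent{\it Step 1: all the $p_i$ are positive.} By the definition of $\eta$, there are two cases. If $|\gamma_{m-1}|\le\eta\kappa$, then $|\gamma_{m-1}|\tau\le\eta^2$. Proposition~\ref{schur} then forces $n=m-1$, so no $\BB_i$ is empty. If $|\hat\gamma_{m-1}|\le\eta\kappa$, then
\begin{equation}\label{trace}
\sum_iq_i=\sum_k\hat\gamma_k\le m\eta\kappa,
\end{equation}
and~\eqref{overlap} gives $p_i\ge(1-2m\eta)\mu(\RR_i)>0$.

\medskip\noindent{\it Step 2: comparison of the matrices.} Identify $F\in\mathbb C^m$ with the function $\sum_iF_i\one_{\BB_i}$. The matrix $\operatorname{diag}(p)^{-1}\mathsf C$ is minus an irreducible generator with invariant measure $p$. Let $\check M$ be its inverse on $W$, and let $\check\gamma_1,\dots,\check\gamma_{m-1}$ be its non-zero eigenvalues.

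For $h\in W$ put $y_i=\mu(h\one_{\BB_i})$ and $v=Uy$, and define $y'$ and $v'$ from $h'$ in the same way. Then $h=\sum_iy_iu_{\BB_i}$ and $\|h\|^2=\sum_i|y_i|^2/p_i$. The vector $F=\check Mh$ solves $\mathsf CF=y$, so~\eqref{serieslaw} gives
\begin{equation}\label{checkM}
\la h',\check Mh\ra=\la v',\tilde Gv\ra+\sum_i\frac{\bar y'_iy_i}{\kappa_i\mu(\RR_i)} .
\end{equation}
In particular $\check M$ is accretive. The last sum has modulus at most $\|h'\|\|h\|/\kappa$.

The difference $v-h$ is the sum of the functions $y_i(u_{\RR_i}-u_{\BB_i})\in\ell^2_0(\RR_i)$, each of norm at most $\|h\|$. By~\eqref{cross}, we have $[v]\lesssim[h]$ and
$$
|\la v',Gv\ra-\la h',Mh\ra|\lesssim\sqrt\tau\,\bigl(\|h'\|\,[h]+[h']\,\|h\|\bigr).
$$
We add the error of Lemma~\ref{resample} and use $\tau\le\epsilon/\kappa$. This gives
\begin{equation}\label{form}
|\la h',(\check M-M)h\ra|\lesssim\{h'\}\{h\},\qquad\text{where}\quad\{h\}^2=\epsilon\re\la h,Mh\ra+\frac{\|h\|^2}\kappa .
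\end{equation}

\medskip\noindent{\it Step 3: comparison of the determinants.} Since $\epsilon$ is small, taking $h'=h$ in~\eqref{form} yields
$$
\re\la h,Mh\ra\le2\re\la h,\check Mh\ra+O(\|h\|^2/\kappa).
$$
Let $|z|/\kappa$ be small, and define $\|\cdot\|_z$ from $\check M$ as in Lemma~\ref{det}. Then
$$
|z|\{h\}^2\lesssim(\epsilon+|z|/\kappa)\|h\|_z^2,\qquad|z|^2\tau[h]^2\lesssim\epsilon\|h\|_z^2 .
$$
We apply Lemma~\ref{det} to $\check M$ and the perturbation $z(M-\check M)+\Sigma(z)$. With $\check\chi(z)=\prod_k(1-z/\check\gamma_k)$, we obtain
\begin{equation}\label{chicheck}
|\chi(z)-\check\chi(z)|\lesssim\Bigl(\epsilon+\frac{|z|}\kappa\Bigr)\prod_k\bigl(1+|z/\check\gamma_k|\bigr).
\end{equation}
If $|\gamma_{m-1}|\le\eta\kappa$, Lemma~\ref{rouche} with $\rho=2\eta\kappa$ shows that all the $\check\gamma_k$ are $O(\eta\kappa)$. Then $q_i\le C_i/p_i\le\sum_k\check\gamma_k\lesssim\eta\kappa$. In the other case of Step~1 we have~\eqref{trace}. In both cases, therefore,
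\begin{equation}\label{apriori}
q_i\lesssim\eta\kappa,\qquad p_i=(1+O(\eta))\,\mu(\RR_i),\qquad|\hat\gamma_k|\lesssim\eta\kappa .
\end{equation}
The second estimate follows from~\eqref{overlap}, and the third from Gershgorin's theorem.

\medskip\noindent{\it Step 4: change of masses.} Let $\mathsf C_{I^c}$ be the matrix $\mathsf C$ without the rows and columns in $I$. Expanding $\det(\mathsf C-z\operatorname{diag}(p))$ gives
$$
\check\chi(z)=\frac{\sum_{I\ne\emptyset}(-z)^{|I|-1}\det\mathsf C_{I^c}\prod_{i\in I}p_i}{\sum_ip_i\det\mathsf C_{\{i\}^c}} .
$$
The same formula with $\mu(\RR_i)$ in place of $p_i$ gives $\hat\chi(z)=\prod_k(1-z/\hat\gamma_k)$. By~\eqref{serieslaw}, the real matrix $\mathsf C$ is accretive, so its principal minors are non-negative. By~\eqref{apriori}, corresponding coefficients of $\check\chi$ and $\hat\chi$ thus have ratio $1+O(\eta)$. Hence $|\check\chi(z)-\hat\chi(z)|\lesssim\eta\,\hat\chi(-|z|)$. Also, since $\re\check\gamma_k\ge0$,
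$$
\prod_k\bigl(1+|z/\check\gamma_k|\bigr)\lesssim\check\chi(-|z|)\lesssim\hat\chi(-|z|)\le\prod_k\bigl(1+|z/\hat\gamma_k|\bigr).
$$
Take $\rho=2|\hat\gamma_{m-1}|\lesssim\eta\kappa$. Then~\eqref{chicheck} gives
\begin{equation}\label{final}
|\chi(z)-\hat\chi(z)|\lesssim\eta\prod_k\bigl(1+|z/\hat\gamma_k|\bigr),\qquad|z|\le\rho .
\end{equation}
Lemma~\ref{rouche} pairs the $\hat\gamma_k$ with $m-1$ non-zero eigenvalues of $A$, with ratios $1+O(\eta^{1/(m-1)})$. These eigenvalues have modulus $O(\eta\kappa)$, which is smaller than $|\gamma_m|$. So they are $\gamma_1,\dots,\gamma_{m-1}$. This proves~i.

\medskip\noindent{\it Step 5: the reversible case.} Now $G$, $M$ and $\check M$ are self-adjoint and non-negative. Let $\zeta_k$ be the $k$-th largest eigenvalue of $M$, and let $\Pi$ be the projection on $W$. On $\ell_0^2$ we have
$$
G=G^{1/2}\Pi G^{1/2}+G^{1/2}(1-\Pi)G^{1/2}.
$$
The two terms have the same non-zero eigenvalues as $M$ and $G_{22}$, respectively. By Weyl's inequalities and~\eqref{blocks}, $1/\gamma_k=\zeta_k+O(\tau)$. By~\eqref{form} and the min-max principle, with the $\check\gamma_k$ in increasing order,
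$$
1/\check\gamma_k=(1+O(\epsilon))\,\zeta_k+O(1/\kappa).
$$
Since $\gamma_k\lesssim\eta\kappa$, we get $\gamma_k/\check\gamma_k=1+O(\eta)$. The min-max principle and~\eqref{apriori} also give $\check\gamma_k/\hat\gamma_k=1+O(\eta)$. This proves~ii.

\subsection{Exit time estimates}

Fix $i$, and let $(\cdot,\cdot)$ and $|\cdot|$ be the scalar product and the norm of $\ell^2(\mu_{\RR_i})$. For a real $g$ supported in $\RR_i$, put
$$
f=\kappa_i\Bigl(A+\sum_j\kappa_j\one_{\RR_j}\Bigr)^{-1}g,\qquad Qg=f|_{\RR_i}.
$$
The kernel $Q$ describes the position at the next ring, on the event that this ring comes from clock $i$. It is accretive, and $Q1=V_i$ on $\RR_i$. So $(1,Q1)=1-\delta$, where $\delta=q_i/\kappa_i\lesssim\eta$ by~\eqref{apriori}.

Let $h_j=\kappa_j(\one_{\{j=i\}}g-f)\one_{\RR_j}$, so that $Af=\sum_jh_j$. Identity~\eqref{energy}, with $t_j=1/\kappa_j$, gives
$$
\DD(f)+\sum_j\frac{\|h_j\|^2}{\kappa_j}=\kappa_i\,\mu(\RR_i)\,(g,g-Qg).
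$$
Proposition~\ref{key}, with $t_j=\eta/\kappa_j\ge\tau_j$, then yields $|P_iQg|^2\lesssim\eta\,(g,g-Qg)$. By time reversal the same holds for $Q^*$. Hence
\begin{equation}\label{Q}
|P_iQ1|+|P_iQ^*1|\lesssim\sqrt{\eta\delta},\qquad\|P_iQ\|\le1/2 .
\end{equation}

For $b\in[0,1]$, let $\psi=\sum_{n\ge0}b^nQ^ng$ and $x=(1,\psi)$. Then
$$
\psi=g+bx\,Q1+b\,QP_i\psi .
$$
Applying $P_i$ and using~\eqref{Q} gives $|P_i\psi|\lesssim|P_ig|+|x|\sqrt{\eta\delta}$. Taking the mean of the same identity, and using $(1,QP_i\psi)=(P_iQ^*1,P_i\psi)$, we obtain
\begin{equation}\label{renewal}
(1-b+b\delta)\,x=(1,g)+O\bigl(\sqrt{\eta\delta}\,|P_ig|+\eta\delta|x|\bigr).
\end{equation}

Start $X$ from $\mu_{\RR_i}$. Let $\ell$ be the time spent in $\RR_i$ before $T_i$, and let $\nu$ be the number of rings of clock $i$ before $T_i$. Given the trajectory and the other clocks, $\nu$ is Poisson with mean $\kappa_i\ell$. Moreover
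$$
\P(\nu\ge n)=(1,Q^n1),\qquad\P(\nu=n,\,J_i=j)=(1,Q^nV_j).
$$
With $g=1$ and $b=1$ we have $x=1+\kappa_i\E[\ell]$, and~\eqref{renewal} gives $\delta x=1+O(\eta)$. Hence $q_i\E[\ell]=1+O(\eta)$.

With $g=V_j$ and $b=1-\sigma\delta$ we have $x=\E[e^{-\sigma q_i\ell}\one_{\{J_i=j\}}]$. Here $(1,g)=\delta c_{ij}/C_i$ and
$$
|g|^2\le|1-Q1|^2=\delta^2+|P_iQ1|^2\lesssim\eta\delta .
$$
So~\eqref{renewal} gives $(1+\sigma)x=c_{ij}/C_i+O(\eta)$.

Outside $\RR_i$ the other clocks ring at total rate at least $\kappa$. Therefore $0\le q_i\E[T_i-\ell]\le q_i/\kappa\lesssim\eta$, and we may replace $\ell$ by $T_i$ in both estimates. This proves~iii. \qed

\subsection{Optimality of the exponent}\label{jordan}

Let $m\ge3$, $\XX=\{1,\dots,m\}$ and $\RR_i=\{i\}$, and let $\mu$ be uniform. Choose a real orthonormal basis $e_1,\dots,e_{m-1}$ of $\ell^2_0$ with $e_1(1)e_{m-1}(1)\ne0$. Define $G$ by $Ge_1=e_1$ and $Ge_k=e_k+\alpha e_{k-1}$ for $k\geq2$. For a sufficiently small fixed $\alpha>0$, the corresponding $A$ is close to $f\mapsto f-\mu(f)$. So $-A$ is a Markov generator with positive rates and invariant measure $\mu$. All the $\gamma_k$, $1\le k<m$, equal $1$.

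Take $\kappa_1=1/t$ and $\kappa_i=1/t^2$ for $i>1$, and let $t\to0$. Here $\tau=0$, $\Lambda=0$ and $\check\gamma_k=\hat\gamma_k$. By~\eqref{checkM},
$$
\la h',\check Mh\ra=\la h',Gh\ra+\frac tm\,\overline{h'(1)}\,h(1)+O(t^2).
$$
It follows that $\eta\sim t$ and
$$
\prod_k\Bigl|\frac1{\hat\gamma_k}-1\Bigr|=|\det(\check M-1)|\sim\frac{\alpha^{m-2}|e_1(1)e_{m-1}(1)|}m\,t .
$$
So at least one $\hat\gamma_k$ differs from $1$ by a quantity of order $\eta^{1/(m-1)}$.

\section{Proof of Theorem~\ref{intrinsic}}\label{proof3}

\noindent{\it Proof of i:} The functions $f$ with $\mu_{\RR_i}(f)=0$ for all $i$ form a space of codimension at most $m$. For such $f$, inequality~\eqref{local} with $h=Af$ gives
$$
\|f\|^2\le\sum_i\|P_if\|^2\lesssim\tau\|f\|\,\|Af\|+\tau^2\|Af\|^2 .
$$
Thus $\|f\|\lesssim\tau\|Af\|$, and the min-max principle gives $1\lesssim\tau s_m$. \qed

\medskip\noindent{\it Proof of ii:} Let $t=1/s_m$. We use the sampled chain of Section~\ref{sampled} with a single clock, ringing at rate $1/t$ on all of $\XX$. Then $\bar\XX=\XX$, $\pi=\mu/t$, $F=f+tAf$ and $\EE(F)=\DD(f)+t\|Af\|^2$.

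We first claim that there are no $m+1$ disjoint sets $Y$ with $\Phi(Y)<\pi(Y)/4$. Suppose that there are. Every non-zero $F=\sum_YF_Y\one_Y$ in the span of their indicators satisfies
$$
\EE(F)\le2\sum_Y|F_Y|^2\,\Phi(Y)<\tfrac12\|F\|_\pi^2 .
$$
This span has dimension $m+1$. So it contains a non-zero $F$ for which $f=(1+tA)^{-1}F$ is orthogonal to the right singular vectors of $s_0,\dots,s_{m-1}$. Then $\|f\|\le t\|Af\|$, and
$$
\|F\|_\pi^2=t^{-1}\|f\|^2+2\DD(f)+t\|Af\|^2\le2\EE(F).
$$
This contradiction proves the claim.

Let $\alpha=1/(4m)$ and start from the partition $\{\XX\}$. As long as some cell is not $\alpha$-linked, consider all pairs made of a cell $Y$ and a set $E$ such that
$$
\Phi(E)<\alpha\bigl(\pi(Y\cap E)\wedge\pi(Y\setminus E)\bigr).
$$
Choose such a pair with $\Phi(E)$ minimal, and split $Y$ into $Y\cap E$ and $Y\setminus E$. Let $E_j$ be the set used at step $j$. The displayed condition remains true when $Y$ is enlarged. Hence a set that is admissible at one step was admissible at all earlier steps, and $\Phi(E_1)\le\Phi(E_2)\le\cdots$.

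A cell $Y$ created at step $j\le m$ is an intersection of some of the sets $E_1,\dots,E_j$ and their complements, with each index used at most once. So
$$
\Phi(Y)\le j\,\Phi(E_j)<j\alpha\,\pi(Y)\le\pi(Y)/4 .
$$
After $m$ steps we would have $m+1$ such cells, against the claim. The procedure therefore stops with at most $m$ cells, all $\alpha$-linked. Subsets of $\alpha$-linked sets are $\alpha$-linked, so we can split further to get exactly $m$ non-empty cells $\RR_1,\dots,\RR_m$.

Let $g\in\ell^2_0(\RR_i)$ be real, and put $f=Gg$ and $F=f+tg$. Since $\la P_if,g\ra=\DD(f)\ge0$, we have $\|P_if\|\le\|P_iF\|$. By Lemma~\ref{cheeger},
$$
t^{-1}\|P_if\|^2\lesssim\EE(F)\le\|P_if\|\,\|g\|+t\|g\|^2 .
$$
Hence $\|P_iGg\|\lesssim t\|g\|$, that is, $\tau_i\lesssim1/s_m$. \qed

\end{document}
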